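# Free modules of vector-valued Siegel modular forms of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a module of vector-valued Siegel modular forms of level one is free over a polynomial ring of classical forms. Taking all degrees $g\geq 2$ and all weights together, we show that this happens only finitely often. In large degree every such module has depth $2$ or $3$, whereas a free module has depth $g(g+1)/2+1$. This applies in particular to the ring of classical forms. On the other hand, we find thirty free modules in degrees $3$ and $4$.

## 1. Introduction

In degree $2$ the classical Siegel modular forms of even weight form a polynomial ring. The modules of forms of weight $\mathrm{Sym}^j\otimes\det^k$ over this ring have been determined one at a time for $j\leq 10$, by Satoh [Sa], Ibukiyama [I], van Dorp [vD], Kiyuna [Ki] and Takemori [Tak]. Many of them are free. An example is van Dorp's theorem for $j=6$ and odd $k$, which settled a conjecture of Ibukiyama.

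In higher degree the natural question is whether a module is free over a Noether normalization, that is, whether it is Cohen–Macaulay. For the ring of classical forms this was asked by Eichler. The answer is yes for $g=3$ (Runge [R]) and no for $g\geq4$ (Tsuyumine [Ts]). Vector-valued forms of degree $3$ can be constructed by invariant theory [CFG], but we know of no earlier result on the freeness of their modules at level one for any $g\geq 3$.

We treat all degrees and all weights at once. The obstructions to freeness are coherent cohomology classes, which we assemble from automorphic forms on groups of bounded rank. For this we use Arthur's multiplicity formula at level one, following Chenevier, Renard, Lannes and Taïbi [CR, CL, Taï], and apply it to non-holomorphic limits of discrete series.

### 1.1. Siegel modular forms

Let $g\geq2$, $d=g(g+1)/2$ and $\Gamma_g=\mathrm{Sp}_{2g}(\mathbb Z)$. A *weight* is a sequence of integers $\lambda=(\lambda_1\geq\dots\geq\lambda_g)$. Let $V_\lambda$ be the representation of $\mathrm{GL}_g(\mathbb C)$ with this highest weight, and $M_\lambda$ the space of $V_\lambda$-valued Siegel modular forms on $\Gamma_g$. We write $\lambda+k$ for the weight of $V_\lambda\otimes\det^k$.

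If $M_\lambda\neq0$, then $\lambda_g\geq0$ [F] and $\sum\lambda_i$ is even. *We assume throughout that $\sum\lambda_i$ is even.* Put
$$A=\bigoplus_{k\in2\mathbb Z}M_{(k,\dots,k)},\qquad M_{[\lambda]}=\bigoplus_{k\in2\mathbb Z}M_{\lambda+k}.$$
Then $M_{[\lambda]}$ is a finitely generated $A$-module of rank $\dim V_\lambda$. It depends only on the class $[\lambda]=\lambda+2\mathbb Z$. Van Dorp's module is $M_{[(7,1)]}$.

Choose homogeneous $f_0,\dots,f_d\in A$ such that $A$ is finite over the polynomial ring $P=\mathbb C[f_0,\dots,f_d]$. By the Auslander–Buchsbaum formula, a minimal free resolution of $M_{[\lambda]}$ over $P$ has length $d+1-\operatorname{depth}M_{[\lambda]}$. We call $M_{[\lambda]}$ *free* if it is free over $P$. This means that its depth is $d+1$, so the notion does not depend on $P$. For $g=2$ one can take $P=A$.

**Main Theorem.** *There are only finitely many pairs $(g,[\lambda])$ with $g\geq2$ for which $M_{[\lambda]}$ is free. Such pairs exist for $g=3$ and $g=4$. For all sufficiently large $g$, every module $M_{[\lambda]}$ has depth at most $3$.*

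A more precise version is given in Section 2.5. We first collect the results on which the proof rests.

### 1.2. Coherent cohomology

Let $X$ be the Siegel modular variety for the principal congruence subgroup of level $3$, and $X^*$ its Satake compactification. Let $p:\overline X\to X^*$ be a smooth projective toroidal compactification, with normal crossings boundary $D$, on which $\Phi=\mathrm{Sp}_{2g}(\mathbb F_3)$ acts. Let $E_\lambda$ be the canonical extension of the bundle defined by $V_\lambda$. The determinant of the Hodge bundle descends to an ample line bundle on $X^*$, and by [LS]
$$R^ip_*E_\lambda(-D)=0\qquad(i>0).\tag{1}$$
We write
$$H^i_{\rm sub}(\lambda)=H^i(\overline X,E_\lambda(-D))^\Phi,\qquad H^i_{\rm can}(\lambda)=H^i(\overline X,E_\lambda)^\Phi,$$
$$H^i_{\rm Sat}(\lambda)=H^i(X^*,p_*E_\lambda)^\Phi,\qquad H^i_\partial(\lambda)=H^i(D,E_\lambda|_D)^\Phi.$$
Let $H^i_!(\lambda)$ be the image of $H^i_{\rm sub}(\lambda)$ in $H^i_{\rm can}(\lambda)$. By Serre duality, $H^i_{\rm sub}(\lambda)$ is dual to $H^{d-i}_{\rm can}(\lambda^\vee)$, where
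$$\lambda^\vee=(g+1-\lambda_g,\dots,g+1-\lambda_1).$$

**Lemma 1.1.**

(a) *The depth of $M_{[\lambda]}$ is $1+i$, where $i\geq1$ is the least integer such that $H^i_{\rm Sat}(\mu)\neq0$ for some $\mu\in[\lambda]$.*

(b) *If $H^i_!(\lambda)\neq0$, then $H^i_{\rm Sat}(\lambda)\neq0$.*

(c) *We have $H^i_{\rm sub}(\lambda)=H^i_{\rm Sat}(\lambda)$ for $i\geq d-g+2$. If $M_{[\lambda]}$ consists of cusp forms, this holds for all $i$.*

*Proof.* The $\Phi$-stable affine sets $\{f_j\neq0\}$ cover $X^*$. Sum the Čech complexes of the sheaves $p_*E_\mu$ over $\mu\in[\lambda]$ and take invariants. The result is the Čech complex of $M_{[\lambda]}$ for $\mathfrak m=(f_0,\dots,f_d)$, and its zeroth cohomology is $M_{[\lambda]}$. So the local cohomology of $M_{[\lambda]}$ vanishes in degrees $0$ and $1$, and
$$H^{i+1}_{\mathfrak m}(M_{[\lambda]})=\bigoplus_{\mu\in[\lambda]}H^i_{\rm Sat}(\mu)\qquad(i\geq1).\tag{2}$$
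This gives (a).

By (1) we have $H^i_{\rm sub}(\lambda)=H^i(X^*,p_*E_\lambda(-D))^\Phi$. Hence the map to $H^i_{\rm can}(\lambda)$ factors through $H^i_{\rm Sat}(\lambda)$, which gives (b).

The quotient $p_*E_\lambda/p_*E_\lambda(-D)$ is supported in dimension at most $d-g$. This gives the first part of (c). The second part holds because the Čech complex of the submodule of cusp forms computes $H^i_{\rm sub}$. ∎

To a weight we attach the strictly decreasing sequence
$$x=x(\lambda)=(\lambda_1-1,\ \lambda_2-2,\ \dots,\ \lambda_g-g).$$
For $y\in\mathbb R^g$ put
$$q(y)=\#\{(i,j): i\leq j,\ y_i+y_j<0\}.$$

Let $y=x+\frac14$ or $y=x-\frac14$. Then $y$ lies in an open Weyl chamber of $\mathrm{Sp}_{2g}$ whose closure contains $x$. No compact root $e_i-e_j$ vanishes on $x$. So $x$ and this chamber define a representation $\sigma_y$ of $\mathrm{Sp}_{2g}(\mathbb R)$, which is a discrete series or a non-degenerate limit of discrete series.

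An automorphic representation has *level one* if it is unramified at all primes.

**Theorem 1.2** (Harris, Schmid; see [H1], [H2, §§2–3] and [BHR]).

(a) *If $H^i_!(\lambda)\neq0$, there is a discrete automorphic representation $\Pi$ of $\mathrm{Sp}_{2g}$ of level one such that $\Pi_\infty$ has $\bar\partial$-cohomology in degree $i$ with coefficients in $V_\lambda$. Its infinitesimal character is $x$. If $\Pi_\infty$ is a discrete series, then $i=q(x)$.*

(b) *If $\sigma_y$ is the real component of a cuspidal representation of level one, then $H^{q(y)}_!(\lambda)\neq0$.*

Conventions may replace $\sigma_y$ by its dual. This does not affect (b), because complex conjugation of cusp forms interchanges the two.

**Theorem 1.3** (Harris–Zucker [HZ1, §3], [HZ3, §3]).

(a) *Suppose that $H^*(L(\mathbb Z),V_{\mu''})=0$ for every $1\leq r\leq g$, every block diagonal Levi subgroup $L\subseteq\mathrm{GL}_r$, and every dominant weight $\mu=(\mu',\mu'')$ of $\mathrm{GL}_{g-r}\times L$ for which $(\mu_i-i)_i$ is a permutation of $x(\lambda)$. Then $H^*_\partial(\lambda)=0$.*

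(b) *Let $0\leq i\leq g-1$. On an open boundary component of degree $g-1$, the sheaf $R^ip_*(E_\lambda|_D)$ is the automorphic bundle of the representation $V_\mu$ of $\mathrm{GL}_{g-1}\times\mathrm{GL}_1$. Here $(\mu_j-j)_j$ is obtained from $x(\lambda)$ by moving its $(g-i)$-th entry to the end.*

Part (a) is the consequence of the nerve spectral sequence of $D$ that we need. Each summand of its first page has one of the listed groups as a tensor factor. The weights $\mu$ are those given by Kostant's theorem.

### 1.3. Automorphic representations of level one

The *weights* of an automorphic representation are the eigenvalues of its infinitesimal character in the standard representation of the dual group. For $\Pi$ as in Theorem 1.2(a) they are $0,\pm x_1,\dots,\pm x_g$.

For an integer $v\geq0$, let $I_v$ be the representation of the Weil group $W_{\mathbb R}$ induced from $(z/|z|)^{2v}$. Then $\det I_v=\mathrm{sgn}$ and $I_0=1\oplus\mathrm{sgn}$.

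Let $G$ be either $\mathrm{Sp}_{2r}$, or the split group $\mathrm{SO}_{2r}$ with $r$ even. Let $w=(w_1>\dots>w_r\geq0)$ be integers, with $w_r>0$ if $G$ is symplectic. Put
$$\varphi_w=\bigoplus_i I_{w_i}\oplus\mathrm{sgn}^r\quad(G=\mathrm{Sp}_{2r}),\qquad \varphi_w=\bigoplus_i I_{w_i}\quad(G=\mathrm{SO}_{2r}).$$
As in [Taï], let $O_G(w)$ be the set of self-dual orthogonal cuspidal representations of level one of $\mathrm{PGL}_{2r+1}$, respectively $\mathrm{PGL}_{2r}$, with real parameter $\varphi_w$. For $G=\mathrm{Sp}_0$ it consists of the trivial character.

**Theorem 1.4** (Arthur [A2, Theorem 1.5.2]).

(a) *A discrete representation $\Pi$ of $G$ of level one has a parameter $\psi=\boxplus_j\pi_j[d_j]$. Here $\pi_j$ is a self-dual cuspidal representation of some $\mathrm{PGL}_{n_j}$, of level one. The weights of $\Pi$ are the numbers $v+\frac{d_j-1}2-t$, where $v$ is a weight of $\pi_j$ and $0\leq t<d_j$.*

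(b) *Let $\psi=\boxplus_j\pi_j$ be a sum of distinct orthogonal representations of this kind, with integer weights and of the right total dimension. The discrete $\Pi$ of level one with parameter $\psi$ are those for which $\Pi_\infty$ lies in the tempered $L$-packet of $\psi_\infty$ and has trivial character on the global component group of $\psi$. Their total multiplicity is bounded in terms of $G$. For $G=\mathrm{Sp}_{2r}$, the component group is generated by the elements that act as $-1$ on one even-dimensional $\pi_j$ and as $1$ on the others.*

See [CL] and [Taï, §4] for this specialization to level one. For $\mathrm{SO}_{2r}$ everything is taken up to the outer automorphism. The results left open in [A2] are supplied by [AGIKMS] and [HD].

**Theorem 1.5** (Chenevier–Lannes [CL, Theorem F]). *Let $\pi$ be a cuspidal representation of $\mathrm{PGL}_n$ of level one whose weights are integers in $[-11,11]$. Then $\pi$ is either the trivial character or $\mathrm{Sym}^2\Delta$, which has weights $-11,0,11$.*

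## 2. Results

We begin with two necessary conditions for freeness in a fixed degree. We then construct the cohomology classes that rule out freeness in large degree. Finally we show that for certain weights the boundary has no cohomology.

### 2.1. Two conditions for freeness

**Proposition 2.1.** *Let $e$ be the sum of the weights of $f_0,\dots,f_d$. If $M_{[\lambda]}$ is free, then $\lambda_1-\lambda_g\leq e+g+1$.*

*Proof.* Let $F\in M_\mu$ belong to a homogeneous basis. Then $\mu_g\geq0$. The class of $F/(f_0\cdots f_d)$ in $H^{d+1}_{\mathfrak m}(M_{[\lambda]})$ is non-zero, so $H^d_{\rm Sat}(\mu-e)\neq0$ by (2). Lemma 1.1(c) and Serre duality give $M_{(\mu-e)^\vee}\neq0$. The last entry $g+1+e-\mu_1$ of this weight is therefore non-negative. Hence $\lambda_1-\lambda_g=\mu_1-\mu_g\leq e+g+1$. ∎

The second condition comes from the boundary, as do the obstructions for classical forms in [Ts]. It tells us where to look for free modules.

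**Proposition 2.2.** *If $M_{[\lambda]}$ is free, then $\lambda_j\equiv g+1-j\pmod2$ for $1<j<g$.*

*Proof.* Suppose the congruence fails for $j=i+1$, where $1\leq i\leq g-2$. Then $x_{i+1}\equiv g\pmod 2$. Put $\nu=\lambda^\vee$, so that $x(\nu)=(-x_g,\dots,-x_1)$.

By (1) we have $R^ip_*E_\nu=R^ip_*(E_\nu|_D)$. On a boundary component of degree $g-1$ this is the bundle of Theorem 1.3(b), and its $\mathrm{GL}_1$-weight $g-x_{i+1}$ is even. The subgroup of $\Gamma_g$ fixing that component pointwise is generated by a unipotent radical, $\mathrm{GL}_1(\mathbb Z)$ and $-1$. All of these act trivially on the bundle. So the sheaf of $\Phi$-invariants of $R^ip_*E_\nu$ on $X^*/\Phi$ is non-zero.

For large and sufficiently divisible $k$, Serre vanishing now gives
$$H^i_{\rm can}(\nu+k)=H^0(X^*,R^ip_*E_{\nu+k})^\Phi\neq0.$$
By duality and Lemma 1.1(c), $H^{d-i}_{\rm Sat}(\lambda-k)\neq0$. Thus $M_{[\lambda]}$ is not free. ∎

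### 2.2. Building blocks

Let $m(w)$ be the least of the differences $w_i-w_{i+1}$ and, if $G$ is symplectic, of $w_r$. Consider the condition
$$w_1+\dots+w_r\equiv r(r+1)/2\pmod2.\tag{3}$$
For both types of group it says that $-1$ acts trivially on the irreducible representation $U_w$ of $G(\mathbb C)$ with infinitesimal character $w$.

**Proposition 2.3.** *For each $G$ there is a constant $C_G$ such that $O_G(w)$ is non-empty whenever $m(w)\geq C_G$ and (3) holds.*

*Proof.* This is a limit multiplicity argument. Assume $m=m(w)\geq2$, so that $U_w$ has regular highest weight. Up to a constant factor, $\dim U_w$ equals
$$W_G(w)=\prod_{i<j}(w_i^2-w_j^2)\prod_iw_i\quad(G=\mathrm{Sp}_{2r}),\qquad W_G(w)=\prod_{i<j}(w_i^2-w_j^2)\quad(G=\mathrm{SO}_{2r}).$$
Let $N_G(w)$ be the total multiplicity of the discrete representations of level one whose real component is a discrete series with parameter $\varphi_w$.

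Arthur's formula [A1, §6] expresses $N_G(w)$ as a linear combination of finitely many terms $\Phi_M(\gamma,U_w)$. They are indexed by Levi subgroups $M$ and elements $\gamma$, and the coefficients do not depend on $w$. If (3) holds, the terms with $M=G$ and $\gamma=\pm1$ contribute a positive multiple of $\dim U_w$. Every other term is $O(\dim U_w/m)$, by [ST, Lemmas 6.10 and 6.11]. So for some $c_G>0$,
$$N_G(w)=c_G\,W_G(w)\bigl(1+O(1/m)\bigr)\tag{4}$$
if (3) holds, and $N_G(w)=0$ otherwise. By Theorem 1.4(b), every element of $O_G(w)$ contributes to $N_G(w)$. Hence
$$|O_G(w)|\leq N_G(w)=O(W_G(w)).\tag{5}$$

Now let $\psi=\boxplus\pi_j[d_j]$ be any parameter that contributes to $N_G(w)$. No two of its weights differ by $1$, so all $d_j=1$. The real parameter of $\pi_j$ is a summand of $\varphi_w$ with trivial determinant. It follows that $\pi_j\in O_{G_j}(w^{(j)})$ for suitable groups $G_j$ and disjoint subsequences $w^{(j)}$ of $w$, with $m(w^{(j)})\geq m$.

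Suppose $\psi$ has at least two summands. We compare $\prod_jW_{G_j}(w^{(j)})$ with $W_G(w)$ in the three possible cases.

- $G$ is symplectic. Exactly one $G_j$ is symplectic, so at least one factor $w_i$ is missing from the product.
- $G$ and all $G_j$ are orthogonal. At least one factor $w_i^2-w_l^2$ is missing.
- $G$ is orthogonal, $w_r=0$, and $I_0=1\oplus\mathrm{sgn}$ is shared between two symplectic $G_j$. The factor $\prod_{i<r}w_i^2$ is replaced by a divisor of $\prod_{i<r}w_i$.

In each case the product is at most $W_G(w)/m$. Applying (5) to the $G_j$, we find that there are $O(W_G(w)/m)$ parameters with at least two summands. Each contributes a bounded amount to $N_G(w)$. For large $m$ they cannot account for (4), so some parameter has a single summand. ∎

### 2.3. Cohomology classes from building blocks

Let $x=x(\lambda)$ and $y=x\pm\frac14$. The numbers $|y_j|$ are distinct, and we list the entries of $y$ by decreasing absolute value. If $y_j$ is the $i$-th entry of this list, let $\epsilon_i$ be its sign and put
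$$w_i=|x_j|,\qquad s_i=(-1)^i\epsilon_i.$$
Then $w_1\geq\dots\geq w_g\geq0$. For $B\subseteq\{1,\dots,g\}$ write $w_B=(w_i)_{i\in B}$.

**Proposition 2.4.** *Let $\{1,\dots,g\}=B_0\sqcup B_1\sqcup\dots\sqcup B_n$, with $|B_j|$ even for $j\geq1$. Suppose we have pairwise distinct representations*
$$\pi_0\in O_{\mathrm{Sp}_{2|B_0|}}(w_{B_0}),\qquad \pi_j\in O_{\mathrm{SO}_{2|B_j|}}(w_{B_j})\quad(j\geq1).$$
*If $\prod_{i\in B_j}s_i=1$ for every $j\geq1$, then $H^{q(y)}_{\rm Sat}(\lambda)\neq0$.*

*Proof.* The parameter $\psi=\pi_0\boxplus\dots\boxplus\pi_n$ has real component $\bigoplus_iI_{w_i}\oplus\mathrm{sgn}^g$. We use Shelstad's description of its $L$-packet ([Sh]; see also [Ka, §5.6]).

The members of the packet are the non-zero (limits of) discrete series attached to the chambers
$$\eta_1u_1>\dots>\eta_gu_g>0,\qquad \eta\in\{\pm1\}^g.$$
The representation $\sigma_y$ corresponds to $\eta=\epsilon$. The member with trivial character is generic. All its simple roots are therefore non-compact, and its signs are $\eta_i^0=c(-1)^i$ for a fixed $c=\pm1$.

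Let $t_i$ be the element of the centralizer that acts as $-1$ on $I_{w_i}$ and as $1$ on the other summands. Changing $\eta_i$ is reflection in the non-compact root $2e_i$. This multiplies the character by the coroot $e_i$, which is $-1$ on $t_i$ and $1$ on the other $t_l$. The character of $\sigma_y$ is therefore
$$t_i\longmapsto\epsilon_i\eta^0_i=c\,s_i.$$

The global component group is generated by elements with images $\prod_{i\in B_j}t_i$ for $j\geq1$. Since $|B_j|$ is even, the hypothesis says that the character is trivial on them. By Theorem 1.4(b), $\sigma_y$ is the real component of a discrete representation of level one. That representation is cuspidal because $\sigma_y$ is tempered [W]. Now apply Theorem 1.2(b) and Lemma 1.1(b). ∎

To use Proposition 2.3, the blocks must have bounded size and widely spaced weights, and must satisfy (3). The next lemma arranges this together with the sign condition. Call a set of integers *$\ell$-spaced* if any two of its elements differ by at least $\ell$.

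**Lemma 2.5.** *Let $\ell\geq1$ and $g\geq64\ell$. For $1\leq i\leq g$ let an integer $w_i$ and a sign $s_i$ be given, with $s_i=(-1)^i$ for $i\leq g-2$. Then $\{1,\dots,g\}$ has a partition into $\ell$-spaced sets $B_0,\dots,B_n$ such that:*

(a) *$|B_0|\leq6$ and $B_0\subseteq\{1,\dots,g-\ell\}$;*

(b) *for $j\geq1$ we have $|B_j|\in\{2,4\}$, the sequence $w_{B_j}$ satisfies (3), and $\prod_{i\in B_j}s_i=1$.*

*Proof.* Call $(w_i\bmod2,\ s_i)$ the *colour* of $i$. Call two colours *partners* if they have the same sign and different parity. Four indices of one colour satisfy (b), and so do two indices of partner colours.

A set $k_1<\dots<k_{4m}$ of indices of one colour with $m\geq\ell$ splits into the $\ell$-spaced quadruples
$$\{k_i,\ k_{i+m},\ k_{i+2m},\ k_{i+3m}\},\qquad1\leq i\leq m.\tag{6}$$

Each sign occurs at least $(g-3)/2$ times. So there are colours $\alpha$ and $\beta$ of opposite signs which each occur more than $15\ell$ times. The other two colours are their partners. We build the partition in four steps.

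1. Apply (6) to each of the two partner colours. This can be done so that fewer than $4\ell$ indices of each remain.
2. Pair each remaining index with an unused index of its partner colour, $\alpha$ or $\beta$, at distance at least $\ell$. At each choice fewer than $4\ell+2\ell$ candidates are excluded.
3. Put at most three unused indices of colour $\alpha$ and at most three of colour $\beta$ into $B_0$, so that the number of unused indices of each colour becomes divisible by $4$. Choose them $\ell$-spaced and at most $g-\ell$. At each choice at most $4\ell+10\ell+\ell$ candidates are excluded.
4. More than $11\ell-3\geq4\ell$ indices of each of the colours $\alpha$ and $\beta$ are left. Split them by (6). ∎

### 2.4. Staircase weights

**Definition 2.6.** A weight is a *staircase weight* if $\lambda_i\equiv g+1-i\pmod2$ for all $i$. Equivalently, every $x_i$ is congruent to $g+1$ modulo $2$.

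This is the condition of Proposition 2.2, extended to $i=1$ and $i=g$. The simplest example is $(g,g-1,\dots,1)$. The sum of the entries is even when $g\equiv0,3\pmod4$.

**Proposition 2.7.** *If $\lambda$ is a staircase weight with $x_1-x_g\leq20$, then $H^*_\partial(\lambda)=0$.*

*Proof.* Let $n\geq2$, and let $\mu$ be a dominant weight of $\mathrm{GL}_n$ such that the differences of the numbers $\mu_i-i$ are even and at most $20$. We show by induction on $n$ that
$$H^*(\mathrm{GL}_n(\mathbb Z),V_\mu)=0.\tag{7}$$

By Kostant's theorem, the cohomology of the Borel–Serre boundary is built from groups $H^*(L(\mathbb Z),V_\nu)$. Here $L$ is a proper Levi subgroup and $(\nu_i-i)_i$ is a permutation of $(\mu_i-i)_i$. If $L$ has a block of size at least $2$, the group vanishes by induction. Otherwise $L(\mathbb Z)=\{\pm1\}^n$, and the group vanishes because one of $\nu_1,\nu_2$ is odd.

So all cohomology in (7) is interior, and hence comes from the discrete spectrum. A residual representation has two weights differing by $1$ [MW], so it cannot contribute. A contributing cuspidal representation would, after a twist, have integer weights in $[-10,10]$. Theorem 1.5 excludes this, and (7) follows.

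Now consider a group $H^*(L(\mathbb Z),V_{\mu''})$ as in Theorem 1.3(a). If $L$ has a block of size at least $2$, it vanishes by (7). If $L$ is a torus, it vanishes because $\mu_g=x_j+g$ for some $j$, and this number is odd. ∎

### 2.5. The depth of $M_{[\lambda]}$

We can now give the precise form of our result.

**Main Theorem.**

1. *There is an integer $g_0$ such that $M_{[\lambda]}$ has depth $2$ or $3$ for all $g\geq g_0$ and all $\lambda$. The depth is $2$ if $\lambda_g\equiv g\pmod2$ or if $\lambda_{g-1}>\lambda_g$.*
2. *In any fixed degree $g\geq2$, the depth is $2$ as soon as all differences $\lambda_i-\lambda_{i+1}$ are sufficiently large.*
3. *There are only finitely many pairs $(g,[\lambda])$ with $g\geq2$ for which $M_{[\lambda]}$ is free.*
4. *If $g\in\{3,4\}$ and $\lambda$ is a staircase weight with $\lambda_1-\lambda_g\leq9$, then $M_{[\lambda]}$ is free. This gives ten modules in degree $3$ and twenty in degree $4$.*

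**Example 2.8.** Take $\lambda=0$. For even $g\geq g_0$ the ring $A$ has depth exactly $2$, the least possible value for a normal ring of its dimension. The upper bounds on the depth also hold for every subgroup of finite index in $\Gamma_g$, since the trace makes the module of level one a direct summand.

**Example 2.9.** The forms of degree $3$ and weight $(k+2,k+1,k)$ with $k$ odd form a free module. So do the forms of degree $4$ and weight $(k+3,k+2,k+1,k)$ with $k$ odd. Thus in degree $4$ the ring $A$, which is not Cohen–Macaulay, has a maximal Cohen–Macaulay module of rank $64$.

Not every staircase weight gives a free module. The set $O_{\mathrm{Sp}_6}(12,8,4)$ is non-empty [CT, Theorem 5]. Proposition 2.4 with $x=(12,8,-4)$ shows that $M_{[(15,12,1)]}$ has depth $2$.

*Remark.* The proof gives $g_0=64(C+1)$, where $C$ is a constant for Proposition 2.3 in ranks at most $6$. We have not computed $C$, and we have not determined the full finite list of free modules. We also do not decide between depth $2$ and $3$ in the remaining case of part 1.

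## 3. Proof of the main theorem

**Part 1.** Let $C\geq2$ be an integer that works in Proposition 2.3 for $\mathrm{SO}_4$, $\mathrm{SO}_8$ and all $\mathrm{Sp}_{2r}$ with $r\leq6$. Put $\ell=C+1$ and let $g\geq64\ell$. We move $\lambda$ within its class, and choose $y$, as follows.

- If $\lambda_g\equiv g\pmod2$, arrange that $x_g=0$ and take $y=x-\frac14$. Then $q(y)=1$.
- Otherwise, arrange that $x_g=-1$ and take $y=x+\frac14$. If $\lambda_{g-1}>\lambda_g$, then $x_{g-1}\geq1$ and $q(y)=1$. If $\lambda_{g-1}=\lambda_g$, then $x_{g-1}=0$ and $q(y)=2$.

By Lemma 1.1(a), it suffices to show that $H^{q(y)}_{\rm Sat}(\lambda)\neq0$.

Define $w_i$ and $s_i$ as in Section 2.3. In all cases $y_1,\dots,y_{g-2}$ are positive and exceed $|y_{g-1}|$ and $|y_g|$. So $s_i=(-1)^i$ for $i\leq g-2$, and Lemma 2.5 gives a partition $B_0,\dots,B_n$.

The sequence $w_1\geq\dots\geq w_g$ has at most one repetition, namely at the value $1$. Hence $w_i-w_j\geq j-i-1$ for $i<j$. The weights within each block therefore differ by at least $C$. For $i\in B_0$ we also have $w_i\geq g-i-1\geq C$.

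The blocks $B_1,\dots,B_n$ satisfy (3), and we check that $B_0$ does too. Write $r=|B_0|$ and $g=r+2t$. Since $\sum\lambda_i$ is even, $\sum_{i=1}^g w_i\equiv g(g+1)/2\pmod 2$. For $j\geq1$, the sum of the weights in $B_j$ is congruent to $|B_j|/2$. Therefore
$$\sum_{i\in B_0}w_i\equiv\frac{g(g+1)}2-t=\frac{r(r+1)}2+2rt+2t^2\equiv\frac{r(r+1)}2\pmod2.$$

Proposition 2.3 now provides a representation $\pi_j$ for every block. If $B_0$ is empty, we take $\pi_0$ trivial. These representations are pairwise distinct. Indeed, only $\pi_0$ has odd dimension, each of the other blocks has at least two weights, and two different blocks share at most one weight. Proposition 2.4 gives $H^{q(y)}_{\rm Sat}(\lambda)\neq0$.

**Part 2.** Let $C\geq2$ be an integer that works in Proposition 2.3 for $\mathrm{Sp}_{2g}$, and suppose that all $\lambda_i-\lambda_{i+1}\geq3C+1$. Move $\lambda$ within its class so that $x_g\in\{-C,-C-1\}$. Then $x_{g-1}\geq2C+1$. So $w=(x_1,\dots,x_{g-1},-x_g)$ satisfies (3) and $m(w)\geq C$. Apply Propositions 2.3 and 2.4 with the single block $B_0=\{1,\dots,g\}$. Since $q(y)=1$, we get $H^1_{\rm Sat}(\lambda)\neq0$, and the depth is $2$.

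**Part 3.** A free module has depth $d+1\geq4$, so part 1 forces $g<g_0$. For each such $g$, Proposition 2.1 leaves only finitely many classes $[\lambda]$.

**Part 4.** The hypotheses depend only on $[\lambda]$. For $g=3$ they say that the $x_i$ are even and $x_1-x_3\leq10$. For $g=4$ they say that the $x_i$ are odd and $x_1-x_4\leq12$. There are $\binom52=10$ and $\binom63=20$ such classes.

By Proposition 2.7, the map $H^i_{\rm sub}\to H^i_{\rm can}$ is bijective for all $i$ and for every weight in the class. Taking $i=0$, we see that $M_{[\lambda]}$ consists of cusp forms. Lemma 1.1(c) then gives $H^i_{\rm Sat}=H^i_!$ for these weights. By Lemma 1.1(a), it remains to show that $H^i_!(\lambda)=0$ for $0<i<d$ and every $\lambda$ in the class.

Suppose this fails. Take $\Pi$ as in Theorem 1.2(a), with parameter $\boxplus\pi_j[d_j]$. Its weights are $0,\pm x_1,\dots,\pm x_g$.

*Case 1: the $x_i$ are all positive or all negative.* We claim that all $d_j=1$. For $g=3$ this holds because no two weights differ by $1$. For $g=4$, the only possible run of consecutive weights is $-1,0,1$, and these weights are simple. So a summand with $d_j>1$ must be $1[3]$. The real parameters of the other $\pi_j$ would then add up to a sum of three representations $I_v$. This sum has determinant $\mathrm{sgn}$, which is impossible because the $\pi_j$ have trivial central character.

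Thus $\Pi_\infty$ is tempered with regular integral infinitesimal character, so it is a discrete series. Theorem 1.2(a) gives $i=q(x)\in\{0,d\}$, a contradiction.

*Case 2: $x_g\leq0\leq x_1$.* For $g=3$, the weights are even and lie in $[-10,10]$. So all $d_j=1$, and all $\pi_j$ are trivial by Theorem 1.5. This is impossible, since the $x_i$ are not all zero.

For $g=4$, the weights lie in $[-11,11]$. The weight $0$ is simple and all other weights are odd. At least two of the four distinct numbers $x_i$ have absolute value at least $3$. So $\Pi$ has at least two weights $v\geq3$, counted with multiplicity. A summand containing such a weight has $d_j=1$, because $v\pm1$ are not weights. By Theorem 1.5 it is $\mathrm{Sym}^2\Delta$. This representation has only one positive weight, so two such summands are needed. Each of them contains the weight $0$, which is simple. This contradiction completes the proof. ∎

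## References

[A1] J. Arthur, The $L^2$-Lefschetz numbers of Hecke operators, *Invent. Math.* 97 (1989).

[A2] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61 (2013).

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, Local intertwining relations and co-tempered $A$-parameters of classical groups, arXiv:2410.13504.

[BHR] D. Blasius, M. Harris, D. Ramakrishnan, Coherent cohomology, limits of discrete series, and Galois conjugation, *Duke Math. J.* 73 (1994).

[CFG] F. Cléry, C. Faber, G. van der Geer, Concomitants of ternary quartics and vector-valued Siegel and Teichmüller modular forms of genus three, *Selecta Math.* 26 (2020).

[CL] G. Chenevier, J. Lannes, *Automorphic forms and even unimodular lattices*, Springer (2019).

[CR] G. Chenevier, D. Renard, Level one algebraic cusp forms of classical groups of small rank, *Mem. AMS* 237 (2015).

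[CT] G. Chenevier, O. Taïbi, Discrete series multiplicities for classical groups over $\mathbb Z$ and level 1 algebraic cusp forms, *Publ. Math. IHÉS* 131 (2020).

[vD] C. H. van Dorp, Generators for a module of vector-valued Siegel modular forms of degree 2, arXiv preprint (2013).

[F] E. Freitag, Ein Verschwindungssatz für automorphe Formen zur Siegelschen Modulgruppe, *Math. Z.* 165 (1979).

[H1] M. Harris, Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes, *J. Differential Geom.* 32 (1990).

[H2] M. Harris, Automorphic forms and the cohomology of vector bundles on Shimura varieties, in *Automorphic forms, Shimura varieties, and $L$-functions II*, Academic Press (1990).

[HD] C. Halleck-Dubé, The weighted fundamental lemma for non-split groups, arXiv:2611.26750.

[HZ1] M. Harris, S. Zucker, Boundary cohomology of Shimura varieties I, *Ann. Sci. ÉNS* 27 (1994).

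[HZ3] M. Harris, S. Zucker, Boundary cohomology of Shimura varieties III, *Mém. Soc. Math. Fr.* 85 (2001).

[I] T. Ibukiyama, Vector valued Siegel modular forms of symmetric tensor weight of small degrees, *Comment. Math. Univ. St. Pauli* 61 (2012).

[Ka] T. Kaletha, Rigid inner forms of real and $p$-adic groups, *Ann. of Math.* 184 (2016).

[Ki] T. Kiyuna, Vector-valued Siegel modular forms of weight $\det^k\otimes\mathrm{Sym}(8)$, *Internat. J. Math.* 26 (2015).

[LS] K.-W. Lan, B. Stroh, Relative cohomology of cuspidal forms on PEL-type Shimura varieties, *Algebra Number Theory* 8 (2014).

[MW] C. Mœglin, J.-L. Waldspurger, Le spectre résiduel de $\mathrm{GL}(n)$, *Ann. Sci. ÉNS* 22 (1989).

[R] B. Runge, On Siegel modular forms I, *J. reine angew. Math.* 436 (1993); II, *Nagoya Math. J.* 138 (1995).

[Sa] T. Satoh, On certain vector valued Siegel modular forms of degree two, *Math. Ann.* 274 (1986).

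[Sh] D. Shelstad, Tempered endoscopy for real groups III, *Represent. Theory* 12 (2008).

[ST] S. W. Shin, N. Templier, Sato–Tate theorem for families and low-lying zeros of automorphic $L$-functions, *Invent. Math.* 203 (2016).

[Taï] O. Taïbi, Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula, *Ann. Sci. ÉNS* 50 (2017).

[Tak] S. Takemori, Structure theorems for vector valued Siegel modular forms of degree 2 and weight $\det^k\otimes\mathrm{Sym}(10)$, *Internat. J. Math.* 27 (2016).

[Ts] S. Tsuyumine, Rings of automorphic forms which are not Cohen–Macaulay I, *J. Math. Soc. Japan* 38 (1986); II, ibid. 40 (1988).

[W] N. Wallach, On the constant term of a square integrable automorphic form, in *Operator algebras and group representations II*, Pitman (1984).
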